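\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mon}{\Delta^{\mathrm{mon}}}
\newcommand{\vv}{\mathbf{v}}

\title{An asymptotic Bollob\'as--Erd\H{o}s theorem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollob\'as and Erd\H{o}s conjectured that an edge-coloured $K_n$ has a properly coloured Hamilton cycle if every vertex meets fewer than $\lfloor n/2\rfloor$ edges of each colour.
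We solve the corresponding problem for hypergraphs asymptotically.
If the edges of a large complete $k$-uniform hypergraph on $n$ vertices are coloured so that every $(k-1)$-set lies in at most $(1/k-\eps)n$ edges of each colour, then there is a properly coloured tight Hamilton cycle.
The constant $1/k$ is best possible.
More generally, we determine the optimal constant in a theorem of Dudek and Ferrara on Hamilton $\ell$-cycles for all $1\le \ell<k$.
Our result extends to almost regular hypergraphs of large minimum degree, and to cycles in which any $t$ consecutive edges have distinct colours.
\end{abstract}

\section{Introduction}

How evenly must the colours of an edge-colouring be spread in order to force a Hamilton cycle with no two intersecting edges of the same colour?
We study this question for uniform hypergraphs.
A \emph{$k$-graph} is a $k$-uniform hypergraph, and $K_n^{(k)}$ is the complete $k$-graph on $n$ vertices.
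An edge-coloured $k$-graph is \emph{properly coloured} if intersecting edges receive different colours, and \emph{rainbow} if no colour is repeated at all.
For a vertex set $L$ in an edge-coloured $k$-graph~$G$, let $d(L)$ be the number of edges containing~$L$, and let $d_a(L)$ be the number of these that have colour~$a$.
The \emph{maximum monochromatic $\ell$-degree} $\mon_\ell(G)$ is the largest value of $d_a(L)$ over all $\ell$-sets $L$ and all colours~$a$.

For graphs, Daykin~\cite{Daykin} asked whether there is a constant $\mu>0$ such that $\mon_1(K_n)\le\mu n$ forces a properly coloured Hamilton cycle.
This was confirmed by Chen and Daykin~\cite{ChenDaykin} and by Bollob\'as and Erd\H{o}s~\cite{BE}, who also proposed the best possible bound.

\begin{conjecture}[Bollob\'as and Erd\H{o}s~\cite{BE}]\label{conj:BE}
Every edge-coloured $K_n$ with $\mon_1(K_n)<\lfloor n/2\rfloor$ contains a properly coloured Hamilton cycle.
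\end{conjecture}

After improvements to $\mu$ by Shearer~\cite{Shearer} and by Alon and Gutin~\cite{AlonGutin}, Lo~\cite{Lo} proved that every $\mu<1/2$ works for large~$n$.
Behague, Di Braccio, Granet and Lo~\cite{BDGL} recently extended this to incompatibility systems and to almost regular graphs of degree at least $(1/2+\eps)n$.

Let $1\le\ell<k$.
An \emph{$\ell$-cycle} is a $k$-graph with cyclically ordered vertices $v_1,\dots,v_p$, where $k-\ell$ divides~$p$, whose edges are the sets $\{v_{i+1},\dots,v_{i+k}\}$ with $i$ a multiple of $k-\ell$.
It is \emph{tight} if $\ell=k-1$ and \emph{loose} if $\ell=1$.
A \emph{Hamilton $\ell$-cycle} is a spanning one.
The Bollob\'as--Erd\H{o}s problem for Hamilton $\ell$-cycles was first studied by Dudek, Frieze and Ruci\'nski~\cite{DFR}, whose result was generalised by Kam\v{c}ev, Sudakov and Volec~\cite{KSV}.
Dudek and Ferrara~\cite{DF} answered the $\ell$-degree version of Daykin's question.

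\begin{theorem}[Dudek and Ferrara~\cite{DF}]\label{thm:DF}
For all $1\le\ell<k$, there exists $\mu>0$ such that the following holds for all large $n$ divisible by $k-\ell$.
Every edge-coloured $K_n^{(k)}$ with $\mon_\ell(K_n^{(k)})\le\mu\binom{n}{k-\ell}$ contains a properly coloured Hamilton $\ell$-cycle.
\end{theorem}

Antoniuk, Kam\v{c}ev and Ruci\'nski~\cite{AKR} obtained versions of Theorem~\ref{thm:DF} for $k$-graphs of large minimum codegree, again with a small constant~$\mu$.
To our knowledge, the optimal $\mu$ was not known for any $k\ge3$.
We show that, for all $k$ and~$\ell$, the supremum of the admissible $\mu$ is
\[
\frac{1}{\lceil k/(k-\ell)\rceil}.
\]
It is convenient to work with a more general notion.
Call an $\ell$-cycle \emph{$t$-rainbow} if any $t$ consecutive edges have distinct colours.
A long $\ell$-cycle is properly coloured precisely when it is $\lceil k/(k-\ell)\rceil$-rainbow.
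We begin with a construction.

\begin{proposition}\label{prop:construction}
Let $1\le\ell<k$, $t\ge2$ and $s=k-\ell$, and let $n\ge2kt$ be divisible by~$s$.
Suppose that $t$ does not divide $n/s$, or that $s$ divides $k$ and $t\ge k/s$.
Then there is an edge-coloured $K_n^{(k)}$ with
\[
\mon_\ell(K_n^{(k)})\le\frac{n^{s-1}(n/t+2)}{s!}=\left(\frac1t+O\left(\frac1n\right)\right)\binom ns
\]
and with no $t$-rainbow Hamilton $\ell$-cycle.
\end{proposition}

Our main result matches this bound.

\begin{theorem}\label{thm:complete}
For all $1\le\ell<k$, $t\ge2$ and $\eps>0$, there exists $n_0$ such that the following holds for all $n\ge n_0$ divisible by $k-\ell$.
Every edge-coloured $K_n^{(k)}$ with
\[
\mon_\ell(K_n^{(k)})\le\left(\frac1t-\eps\right)\binom{n}{k-\ell}
\]
contains a $t$-rainbow Hamilton $\ell$-cycle.
\end{theorem}

Thus the threshold for a properly coloured tight Hamilton cycle is $(1/k+o(1))n$.
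For graphs, $\mon_1(K_n)\le(1/t-\eps)n$ forces a Hamilton cycle all of whose $t$-edge subpaths are rainbow.
The case $k=t=2$ is Lo's theorem, which we do not use.

The host hypergraph need not be complete.
Theorem~\ref{thm:complete} follows from the next result, applied with $\eps/2$.

\begin{theorem}\label{thm:main}
For all $1\le\ell<k$, $t\ge2$ and $\eps>0$, there exist $\gamma>0$ and $n_0$ such that the following holds for all $n\ge n_0$ divisible by $k-\ell$.
Let $G$ be an edge-coloured $k$-graph on $n$ vertices in which any two vertex degrees differ by at most $\gamma n^{k-1}$.
Suppose that, for all $\ell$-sets $L$ and all colours~$a$,
\[
d(L)\ge\left(\frac12+\eps\right)\binom n{k-\ell}
\qquad\text{and}\qquad
d_a(L)\le\left(\frac1t-\eps\right)d(L).
\]
Then $G$ contains a $t$-rainbow Hamilton $\ell$-cycle.
\end{theorem}

For $k=t=2$, this is the edge-coloured case of the theorem from~\cite{BDGL} mentioned above.

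\subsection{Organisation and proof sketch of Theorem~\ref{thm:main}}

Section~\ref{sec:notation} contains notation, a sampling lemma and the proof of Proposition~\ref{prop:construction}.
We prove Theorem~\ref{thm:main} by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.
The difficulty is that an edge of the cycle has to avoid the colours of $2(t-1)$ other edges, whereas our hypothesis only lets us avoid $t$ colours at a time.
So paths can be extended greedily, but they cannot be joined or modified greedily.

The key step is in Section~\ref{sec:walks}.
For a suitably coloured digraph, we construct a stationary random walk in which any $t$ consecutive arcs are rainbow, each arc has a prescribed frequency, and every rainbow walk with $t$ arcs has positive probability.
In Section~\ref{sec:convert}, we encode $G$ as such a digraph.
We deduce that any two $t$-rainbow walks can be joined, and that closed $t$-rainbow walks satisfy no unexpected divisibility condition.

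Section~\ref{sec:absorption} turns these walks into connecting paths and absorbers.
In Section~\ref{sec:tiling}, we use the random walk as a fractional tiling by long paths and round it.
The pieces are assembled in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} lists some questions.

\section{Notation and extremal constructions}\label{sec:notation}

From now on we fix $1\le\ell<k$ and $t\ge2$, and put $s=k-\ell$.
Colourings are denoted by~$c$, and $[m]=\{1,\dots,m\}$.
A statement assuming $\alpha\ll\beta$ is asserted for all $\alpha>0$ that are small enough in terms of $\beta$, $k$ and~$t$.
In the proofs we assume that $\eps\le1/(4t)$.

An \emph{$\ell$-walk with $j\ge1$ edges} in a $k$-graph is a vertex sequence $v_1\dots v_{\ell+js}$ such that, for each $0\le i<j$, the vertices $v_{is+1},\dots,v_{is+k}$ are distinct and form an edge.
It is an \emph{$\ell$-path} if no vertex is repeated.
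An $\ell$-walk, or a walk in an arc-coloured digraph, is \emph{$t$-rainbow} if any two of its edges whose positions differ by less than $t$ have different colours.

If an $\ell$-walk has at least $t-1$ edges, then its \emph{first end} and \emph{last end} are the subsequences spanned by its first and its last $t-1$ edges.
If the last end of $W$ is the first end of~$W'$, then $W\circ W'$ denotes the $\ell$-walk obtained by identifying these ends.
If $W$ and $W'$ are $t$-rainbow, then so is $W\circ W'$.

\subsection{Good pairs}

Let $G$ be an edge-coloured $k$-graph.
For an $\ell$-set $L$ and $U\subseteq V(G)$, let $d(L,U)$ be the number of $s$-sets $S\subseteq U\setminus L$ with $L\cup S\in E(G)$.
Let $d_a(L,U)$ count those with $c(L\cup S)=a$.
For $X,U\subseteq V(G)$ with $|U|\ge k$, the pair $(X,U)$ is \emph{$\eps$-good} if
\begin{equation}\label{eq:good}
d(L,U)\ge\left(\frac12+\eps\right)\binom{|U|}s
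\qquad\text{and}\qquad
d_a(L,U)\le\frac{d(L,U)}t-\eps\binom{|U|}s
\end{equation}
for all $\ell$-sets $L\subseteq X\cup U$ and all colours~$a$.
We call $G$ \emph{$\eps$-good} if $(\emptyset,V(G))$ is.

\begin{fact}\label{fact:good}
Let $(X,U)$ be $\eps$-good.
\begin{itemize}
\item[\rm(i)] If $X'\subseteq X\cup U$ and $U'\subseteq U$ with $|U\setminus U'|\le\eps|U|/(2s)$, then $(X',U')$ is $\eps/2$-good.
\item[\rm(ii)] Every $t$-rainbow $\ell$-walk in $G[X\cup U]$ can be extended in either direction, adding only vertices of~$U$, to a $t$-rainbow $\ell$-walk whose corresponding end consists of added vertices.
\end{itemize}
\end{fact}

\begin{proof}
For (i), at most $\frac\eps2\binom{|U|}s$ of the $s$-subsets of $U$ meet $U\setminus U'$.
For (ii), more than $t$ colours occur on the edges counted by any $d(L,U)$.
So we can add $t+k$ edges one at a time, which is enough.
\end{proof}

\begin{lemma}\label{lem:sample}
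Let $1/m\ll\eps$, and let $(X,U)$ be $\eps$-good with $|U|\ge m$.
If $M$ is a uniformly random $m$-subset of~$U$, then $(X,M)$ is $\eps/2$-good with probability at least $1-(|X|+m)^\ell e^{-\sqrt m}$.
\end{lemma}

\begin{proof}
Generate $M$ as a random sequence $v_1,\dots,v_m$ of distinct vertices.
Each $\ell$-subset of $X\cup M$ has the form $L=X'\cup\{v_i:i\in I\}$ with $X'\subseteq X$, $I\subseteq[m]$ and $|X'|+|I|=\ell$.
Fix one of the at most $(|X|+m)^\ell$ choices of $(X',I)$, and condition on values of $(v_i)_{i\in I}$ for which $|L|=\ell$.

Let $H$ be the coloured $s$-graph whose edges are counted by $d(L,U)$.
Each colour class has size at most $\Delta=d(L,U)/t-\eps\binom{|U|}s$, and $\Delta\ge\binom{|U|}s/(4t)$.
Merge classes for as long as this upper bound can be maintained.
Then at most one class has size at most $\Delta/2$, so at most $8t+1$ classes remain.

Let $H'$ be $H$ or one of these classes.
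Exchanging one sampled vertex changes $e(H'[M])/\binom ms$ by at most $s/m$, and the conditional expectation of this ratio is $e(H')/\binom{|U|}s+O(1/m)$.
By Azuma's inequality, the ratio is within $\eps/4$ of $e(H')/\binom{|U|}s$, except with probability $e^{-\Omega(\eps^2m)}$.
If this holds for every~$H'$, then $L$ satisfies~\eqref{eq:good} with $M$ and $\eps/2$ in place of $U$ and~$\eps$.
A union bound completes the proof.
\end{proof}

\subsection{Extremal constructions}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Let $f:V(K_n^{(k)})\to\mathbb Z_t$ take each value at most $n/t+2$ times, and set $c(e)=\sum_{v\in e}f(v)$.
Given $k-1$ vertices of an edge and its colour, the value of $f$ on the last vertex is determined.
This gives the bound on~$\mon_\ell$.

Suppose that there is a $t$-rainbow Hamilton $\ell$-cycle.
Only $t$ colours are available, so they repeat along the cycle in a fixed order.
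Hence $t$ divides the number $n/s$ of edges.
This settles the first case.

Now let $s$ divide $k$, let $t\ge k/s$ divide $n/s$, and put $F=\sum_vf(v)$.
If $t=k/s$, then the edges of colour $0$ in the cycle partition the vertex set, so $F=0$.
If $t>k/s$, then summing the colours of all edges of the cycle gives $\frac ksF=\frac n{st}\binom t2$ in~$\mathbb Z_t$.
In each case, the equation cannot hold for both $F$ and $F+1$.
So we start with an $f$ that is as balanced as possible and, if necessary, increase its value at one vertex by~$1$.
\end{proof}

\section{Rainbow walks in digraphs}\label{sec:walks}

Let $B$ be a finite arc-coloured digraph with no isolated vertices, where parallel arcs are allowed.
A \emph{circulation} on $B$ is a positive weighting $\omega$ of the arcs such that, at each vertex~$x$, the entering arcs and the leaving arcs have the same total weight~$\omega(x)$.
It is \emph{$t$-balanced} if, for every vertex $x$ and every colour, the arcs of that colour entering $x$ have total weight less than $\omega(x)/t$, and likewise for those leaving~$x$.
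In particular, more than $t$ colours then enter and leave each vertex.

Let $\cR_j$ be the set of rainbow walks in $B$ with $j$ arcs, so $\cR_0=V(B)$ and $\cR_1=E(B)$.
We shall extend $\omega$ to $\cR_2,\dots,\cR_t$ in turn, by coupling the backward and forward extensions of each walk.
The coupling completes a matching of conflicts to a perfect matching, a device familiar from correspondence colouring.
Lemma~\ref{lem:stationary} is an analogue of a theorem of Cambie and Cames van Batenburg~\cite{CC}, which gives perfectly balanced random correspondence colourings of graphs of pathwidth $t-1$ from lists of size~$t$.

\begin{lemma}\label{lem:coupling}
Let $r\ge2$ be an integer.
Let $\alpha$ and $\beta$ be everywhere positive probability distributions on finite coloured sets $A$ and~$A'$.
Suppose that every colour has probability less than $1/r$ under each of them.
Then there is a distribution $\pi$ on $A\times A'$ with marginals $\alpha$ and~$\beta$ such that $\pi(x,y)>0$ if and only if $c(x)\ne c(y)$, and
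\[
\pi(x,y)\le\frac r{r-1}\,\alpha(x)\beta(y)\qquad\text{for all }(x,y)\in A\times A'.
\]
\end{lemma}

\begin{proof}
We first find a random rainbow $r$-set $X\subseteq A$ with $\mathbb P(x\in X)=r\alpha(x)$ for all~$x$.
Partition $[0,r)$ into half-open intervals of lengths $r\alpha(x)$, placing those of the same colour consecutively.
Choose $\theta\in[0,1)$ uniformly, and take the elements whose intervals contain one of $\theta,\theta+1,\dots,\theta+r-1$.
Each colour occupies an interval of length less than~$1$, so this set is as required.

We can also arrange that every rainbow $r$-set has positive probability.
Indeed, let $r\alpha_0(x)$ be the probability that a uniformly random rainbow $r$-set contains~$x$.
For small $\lambda>0$, the distribution $(\alpha-\lambda\alpha_0)/(1-\lambda)$ still satisfies the hypotheses.
Use the uniformly random set with probability~$\lambda$, and otherwise apply the construction above to this distribution.
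Independently choose $Y\subseteq A'$ in the same way for~$\beta$.

The pairs of equal colour form a matching between $X$ and~$Y$.
Extend it to a bijection $g:X\to Y$ uniformly at random.
Then choose $(x,y)$ uniformly among the $r(r-1)$ pairs in $X\times Y$ with $y\ne g(x)$, and let $\pi$ be its distribution.
Given $X$ and $Y$, the element $x$ is uniform in~$X$ and $y$ is uniform in~$Y$, so the marginals are correct.
We always have $c(x)\ne c(y)$, and
\[
\pi(x,y)\le\frac{\mathbb P(x\in X)\,\mathbb P(y\in Y)}{r(r-1)}=\frac r{r-1}\,\alpha(x)\beta(y).
\]

Finally, let $c(x)\ne c(y)$.
For rainbow $r$-sets $X\ni x$ and $Y\ni y$, the equality $g(x)=y$ is forced only if $X\setminus\{x\}$ and $Y\setminus\{y\}$ have the same set of colours.
Each of $A$ and $A'$ has at least $r+1$ colours.
So such an $X$ exists, and there are at least $r\ge2$ possible colour sets for $Y\setminus\{y\}$.
Hence $\pi(x,y)>0$.
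\end{proof}

\begin{lemma}\label{lem:stationary}
Let $\omega$ be a $t$-balanced circulation on~$B$.
There are positive weightings $\omega_j$ of $\cR_j$ for $0\le j\le t$, with $\omega_0$ and $\omega_1$ given by~$\omega$, such that the following holds for all $j\in[t]$.
If $W\in\cR_{j-1}$ goes from $x$ to~$y$, and $e$ and $f$ range over the arcs with $eW\in\cR_j$ and $Wf\in\cR_j$, then
\begin{gather}
\sum_e\omega_j(eW)=\omega_{j-1}(W)=\sum_f\omega_j(Wf),\label{eq:consistent}\\
\frac{\omega_j(eW)}{\omega_{j-1}(W)}\le\frac t{t-j+1}\cdot\frac{\omega(e)}{\omega(x)}
\qquad\text{and}\qquad
\frac{\omega_j(Wf)}{\omega_{j-1}(W)}\le\frac t{t-j+1}\cdot\frac{\omega(f)}{\omega(y)}.\label{eq:spread}
\end{gather}
\end{lemma}

\begin{proof}
The case $j=1$ holds as $\omega$ is a circulation.
Suppose that $\omega_j$ has been defined for some $j<t$, and let $r=t-j+1\ge2$.
For $W\in\cR_{j-1}$, put
\[
\alpha(e)=\frac{\omega_j(eW)}{\omega_{j-1}(W)}
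\qquad\text{and}\qquad
\beta(f)=\frac{\omega_j(Wf)}{\omega_{j-1}(W)}.
\]
These are probability distributions by~\eqref{eq:consistent}.
By~\eqref{eq:spread}, each colour has probability less than $(t/r)(1/t)=1/r$ under both.
Let $\pi_W$ be given by Lemma~\ref{lem:coupling}, and define
\[
\omega_{j+1}(eWf)=\omega_{j-1}(W)\,\pi_W(e,f).
\]
This is positive exactly when $eWf$ is rainbow.
Summing over $f$ gives $\omega_j(eW)$ and summing over $e$ gives $\omega_j(Wf)$, which is~\eqref{eq:consistent} for $j+1$.
Moreover,
\[
\frac{\omega_{j+1}(eWf)}{\omega_j(eW)}=\frac{\pi_W(e,f)}{\alpha(e)}\le\frac r{r-1}\,\beta(f)\le\frac t{t-j}\cdot\frac{\omega(f)}{\omega(y)}.
\]
The other half of~\eqref{eq:spread} is symmetric.
\end{proof}

The \emph{state digraph} of $B$ has vertex set $\cR_{t-1}$, with an arc from $e_1\dots e_{t-1}$ to $e_2\dots e_t$ for each $e_1\dots e_t\in\cR_t$.
Its walks correspond to the $t$-rainbow walks in $B$ with at least $t-1$ arcs.
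By~\eqref{eq:consistent}, $\omega_t$ is a circulation on the state digraph.
So every arc lies on a directed cycle, and we obtain the following.

\begin{fact}\label{fact:strong}
If $B$ has a $t$-balanced circulation, then every weak component of its state digraph is strongly connected.
\end{fact}

We next show that the colouring creates no additive invariants beyond those of~$B$.
Let $\Gamma$ be an abelian group and $u:E(B)\to\Gamma$.
A function $\phi:\cR_j\to\Gamma$ is a \emph{$u$-potential} if
\[
\phi(e_1\dots e_j)=\phi(e_0\dots e_{j-1})+u(e_j)\qquad\text{for all }e_0\dots e_j\in\cR_{j+1}.
\]
For $j=0$, this means that $\phi(y)=\phi(x)+u(e)$ for every arc $e$ from $x$ to~$y$.

\begin{lemma}\label{lem:descent}
Suppose that $B$ has a $t$-balanced circulation, and let $\phi$ be a $u$-potential on~$\cR_{t-1}$.
Then there is a $u$-potential $\psi$ on $V(B)$ such that $\phi(W)=\psi(y)$ whenever $W$ ends at~$y$.
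\end{lemma}

\begin{proof}
Let $\phi_j$ be a $u$-potential on $\cR_j$, where $1\le j\le t-1$.
Consider $W\in\cR_{j-1}$ and $eW,e'W\in\cR_j$.
These two walks use at most $j+1\le t$ colours in total, so there is an arc $f$ with $eWf,e'Wf\in\cR_{j+1}$.
Hence
\[
\phi_j(eW)=\phi_j(Wf)-u(f)=\phi_j(e'W).
\]
Every $W\in\cR_{j-1}$ has a rainbow backward extension, so we may define $\phi_{j-1}(W)$ to be this common value.
Given $e_1\dots e_j\in\cR_j$, choose $e_0$ with $e_0\dots e_j\in\cR_{j+1}$.
Then
\[
\phi_{j-1}(e_2\dots e_j)=\phi_j(e_1\dots e_j)=\phi_j(e_0\dots e_{j-1})+u(e_j)=\phi_{j-1}(e_1\dots e_{j-1})+u(e_j).
\]
Thus $\phi_{j-1}$ is a $u$-potential.
Start with $\phi_{t-1}=\phi$ and take $\psi=\phi_0$.
\end{proof}

\section{From edge-coloured hypergraphs to digraphs}\label{sec:convert}

Given an edge-coloured $k$-graph~$G$, let $B(G)$ be the digraph whose vertices are the ordered $\ell$-tuples of distinct vertices of~$G$.
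Each ordering $v_1\dots v_k$ of an edge gives an arc from $(v_1,\dots,v_\ell)$ to $(v_{s+1},\dots,v_k)$, which inherits the colour of the edge.
Walks in $B(G)$ with at least one arc are then the same as $\ell$-walks in~$G$.
An ordering of an $\ell$-set $L$ is entered and left by exactly $s!\,d_a(L)$ arcs of colour~$a$.
So if $G$ is $\eps$-good, then the constant weighting is a $t$-balanced circulation on~$B(G)$.

Let $D(G)$ be the state digraph of~$B(G)$.
We regard a walk from $\sigma$ to $\tau$ in $D(G)$ as a $t$-rainbow $\ell$-walk $W$ with first end $\sigma$ and last end~$\tau$.
Let $\vv(W)\in\mathbb Z^{V(G)}$ count the occurrences of each vertex in $W$ after its first end has been deleted.
Then $\vv(W\circ W')=\vv(W)+\vv(W')$, and the coordinate sum of $\vv(W)$ is a multiple of~$s$.
Part~(ii) below is a lattice condition of the kind used by Keevash and Mycroft~\cite{KM} and by Han~\cite{Han}.

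\begin{lemma}\label{lem:lattice}
Let $G$ be $\eps$-good for some $\eps>0$.
\begin{itemize}
\item[\rm(i)] The digraph $D(G)$ is strongly connected.
\item[\rm(ii)] Let $\sigma$ be a vertex of $D(G)$, and let $\mathbf z\in\mathbb Z^{V(G)}$ have coordinate sum divisible by~$s$.
Then there are closed walks $C,C'$ at $\sigma$ in $D(G)$ with $\vv(C)-\vv(C')=\mathbf z$.
\end{itemize}
\end{lemma}

\begin{proof}
For an abelian group $\Gamma$ and $g:V(G)\to\Gamma$, define $u_g(v_1\dots v_k)=g(v_{\ell+1})+\dots+g(v_k)$ on the arcs of~$B(G)$.

\begin{claim}\label{clm:constant}
If $\phi$ is a $u_g$-potential on $\cR_{t-1}$, then $\phi$ and $g$ are constant and $sg=0$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\psi$ be given by Lemma~\ref{lem:descent}.
By~\eqref{eq:good}, for any two $\ell$-sets there is an $s$-set that extends each of them to an edge.

Suppose that $\psi$ depends only on the last $j$ entries of a tuple, as it does for $j=\ell$.
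Let $x$ and $x'$ be tuples that agree in their last $\max\{j-s,0\}$ entries.
Append a common extension to both, in the same order.
The two resulting arcs have the same value of~$u_g$, and their heads agree in the last $j$ entries.
Hence $\psi(x)=\psi(x')$.
Iterating, we find that $\psi$ is constant, and so is~$\phi$.

It follows that $u_g=0$, that is, $g$ sums to zero on every $s$-subset of every edge.
As $1\le s<k$, the function $g$ is constant on each edge.
Any two vertices lie in two intersecting edges, again by taking a common extension.
So $g$ is constant and $sg=0$.
\end{proof}

For (i), apply Claim~\ref{clm:constant} with $\Gamma=\mathbb Z$, $g=0$ and $\phi$ the indicator function of a weak component of~$D(G)$.
This shows that there is only one weak component, which is strongly connected by Fact~\ref{fact:strong}.

For (ii), the differences $\vv(C)-\vv(C')$ form a subgroup $\Lambda$ of $\mathbb Z^{V(G)}$, since closed walks at $\sigma$ can be concatenated.
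Let $\Gamma=\mathbb Z^{V(G)}/\Lambda$ and $g(v)=\mathbf 1_v+\Lambda$.
For a vertex $\tau$ of $D(G)$, put $\phi(\tau)=\vv(W)+\Lambda$, where $W$ is any walk from $\sigma$ to~$\tau$.
This is well defined by~(i), as any two such walks can be closed by the same walk from $\tau$ to~$\sigma$.
Then $\phi$ is a $u_g$-potential.
By Claim~\ref{clm:constant}, $\Lambda$ contains all the vectors $\mathbf 1_v-\mathbf 1_{v'}$ and $s\mathbf 1_v$, and so it contains~$\mathbf z$.
\end{proof}

\section{Absorption lemma}\label{sec:absorption}

The walks given by Lemma~\ref{lem:lattice} may be long and may repeat vertices.
We therefore apply that lemma to a sample of bounded size and then pass to a blow-up.
This way of combining sampling with Erd\H{o}s's argument for complete partite hypergraphs~\cite{Erdos} follows Lang~\cite{Lang} and Lang and Sanhueza-Matamala~\cite{LS}.

\subsection{Blow-ups}

Let $X,U\subseteq V(G)$ be disjoint.
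Let $R$ be an edge-coloured $k$-graph on the disjoint union $X\cup[m]$, and let $h$ be a function on the colours of~$G$.
A sequence $(v_1,\dots,v_m)$ of distinct vertices of $U$ has \emph{type $(R,h)$} if $h$ is injective on the colours of $G[X\cup\{v_1,\dots,v_m\}]$, and this $k$-graph becomes $R$ on renaming each $v_i$ as $i$ and each colour $a$ as~$h(a)$.
A \emph{$b$-blow-up of type $(R,h)$} is an array $(v_{i,j})_{i\in[m],j\in[b]}$ of distinct vertices of $U$ such that every sequence $(v_{1,j_1},\dots,v_{m,j_m})$ has type $(R,h)$.

Suppose that a $t$-rainbow $\ell$-walk in $R$ uses each vertex of $X$ at most once and each $i\in[m]$ at most $b$ times.
Replace the occurrences of each $i$ by distinct vertices $v_{i,j}$ of a $b$-blow-up, in any way.
Each edge of colour $a$ becomes an edge of $G$ with colour in $h^{-1}(a)$.
So the result is a $t$-rainbow $\ell$-path in~$G$, which we call a \emph{lift} of the walk.

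\begin{lemma}\label{lem:blowup}
Let $1/n\ll\eta\ll1/b\ll1/m\ll\eps$ and $q=(2m)^{2k}$.
Let $(X,U)$ be $\eps$-good with $X\cap U=\emptyset$, $|X|\le2kt$ and $|U|=n$.
Then there is a type $(R,h)$ with at least $\eta n^{bm}$ $b$-blow-ups, such that $R$ has colours in $[q]$ and $(X,[m])$ is $\eps/2$-good in~$R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sample}, at least half of the sequences of $m$ distinct vertices of $U$ form a set $M$ with $(X,M)$ $\eps/2$-good.
Each $G[X\cup M]$ has at most $(2m)^k$ colours, so a uniformly random function from the colours of $G$ to $[q]$ is injective on them with probability at least~$1/2$.
Fix $h$ such that at least a quarter of all sequences have both properties.

The number of possibilities for $R$ is bounded in terms of $m$ and~$k$.
So at least $\eta_1n^m$ of these sequences have the same type $(R,h)$, where $\eta_1=\eta_1(m,k)>0$.
Applying Jensen's inequality once in each of the $m$ coordinates, we find at least $\eta_1^{b^m}n^{bm}$ arrays all of whose sequences $(v_{1,j_1},\dots,v_{m,j_m})$ have this type.
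Only $O(n^{bm-1})$ arrays repeat a vertex.
\end{proof}

Up to renaming $X$, there are finitely many possibilities for $R$ once $m$ is fixed.
As $1/b\ll1/m$, we may therefore assume that the walks found in $R$ in the next two proofs have at most $b$ terms.

\subsection{Connecting and absorbing}

\begin{lemma}\label{lem:connect}
Let $1/n\ll1/K\ll\eps$.
Let $P$ and $Q$ be vertex-disjoint rainbow $\ell$-paths with $t-1$ edges each, and let $X=V(P)\cup V(Q)$.
Suppose that $(X,U)$ is $\eps$-good, $X\cap U=\emptyset$ and $|U|\ge n$.
Then there is a sequence $Z$ of at most $K$ vertices of $U$ such that $PZQ$ is a $t$-rainbow $\ell$-path.
\end{lemma}

\begin{proof}
Choose $1/K\ll1/b\ll1/m\ll\eps$ and apply Lemma~\ref{lem:blowup}.
As $h$ is injective on the colours of $G[X]$, both $P$ and $Q$ are rainbow in~$R$.
By Fact~\ref{fact:good}(ii), we can extend $P$ forwards and $Q$ backwards in~$R$, using vertices of~$[m]$, until the new ends lie in~$[m]$.
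Join these ends by applying Lemma~\ref{lem:lattice}(i) to $R-X$.
The resulting $t$-rainbow $\ell$-walk uses each vertex of $X$ once, and any lift of it is as required.
\end{proof}

For an $s$-set~$S$, an \emph{$S$-absorber} is a $t$-rainbow $\ell$-path $P$ with at least $t-1$ edges such that $V(P)\cap S=\emptyset$ and some $t$-rainbow $\ell$-path with vertex set $V(P)\cup S$ has the same ends as~$P$.

\begin{lemma}\label{lem:absorbers}
Let $1/n\ll\eta\ll1/K\ll\eps$, and let $G$ be $\eps$-good with $n$ vertices.
For every $s$-set $S\subseteq V(G)$, there exists $p\le K$ such that $G$ has at least $\eta n^p$ $S$-absorbers on $p$ vertices.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:good}(i), the pair $(S,V(G)\setminus S)$ is $\eps/2$-good.
Choose $1/K\ll1/b\ll1/m\ll\eps$.
Lemma~\ref{lem:blowup}, applied with $2\eta$, gives a type $(R,h)$ with at least $\eta n^{bm}$ $b$-blow-ups such that $(S,[m])$ is $\eps/4$-good in~$R$.
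Fix a vertex $\sigma$ of $D(R-S)$.

For $y\in S$, choose an ordered edge of $R$ that meets $S$ exactly in~$y$.
Extend it in both directions by Fact~\ref{fact:good}(ii), and join both ends to $\sigma$ by Lemma~\ref{lem:lattice}(i).
Concatenating these walks over all $y\in S$ gives a $t$-rainbow $\ell$-walk $W$ in $R$, with both ends equal to~$\sigma$, which uses each vertex of $S$ exactly once.
Write $\vv(W)=\mathbf 1_S+\mathbf z$ with $\mathbf z\in\mathbb Z^{[m]}$.
Since $|S|=s$, the coordinate sum of $\mathbf z$ is divisible by~$s$.

By Lemma~\ref{lem:lattice}(ii), there are closed walks $C,C'$ at $\sigma$ in $D(R-S)$ with $\vv(C)-\vv(C')=\mathbf z$.
By appending the same long closed walk to both, we may assume that the two ends of each occupy disjoint positions.
Now $C$ and $W\circ C'$ have the same ends, and they use each $i\in[m]$ equally often.
So, given a lift $P$ of~$C$, we can lift $W\circ C'$ to a path on $V(P)\cup S$ with the same ends as~$P$.
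Hence every lift of $C$ is an $S$-absorber.

Let $C$ have $p$ terms, and lift it by sending the $j$th occurrence of $i$ to~$v_{i,j}$.
Each path arises in this way from at most $n^{bm-p}$ blow-ups, and the lemma follows.
\end{proof}

\begin{lemma}[Absorption lemma]\label{lem:absorb}
Let $1/n\ll\beta\ll\gamma\ll\eps$, and let $G$ be $\eps$-good with $n$ vertices.
Then $G$ has a $t$-rainbow $\ell$-path $A$ on at most $\gamma n$ vertices with the following property.
For every $T\subseteq V(G)\setminus V(A)$ such that $|T|\le2\beta n$ and $s$ divides~$|T|$, some $t$-rainbow $\ell$-path with vertex set $V(A)\cup T$ has the same ends as~$A$.
\end{lemma}

\begin{proof}
Choose $\beta\ll\alpha\ll\eta\ll1/K\ll\gamma$.
For each $p\le K$, select each sequence of $p$ distinct vertices independently with probability $\alpha n^{1-p}$.
In expectation, we select at most $K\alpha n$ sequences and at most $K^4\alpha^2n$ intersecting pairs.
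By Lemma~\ref{lem:absorbers} and the inequalities of Markov and Chernoff, there is an outcome with at most $3K\alpha n$ sequences, at most $3K^4\alpha^2n$ intersecting pairs, and at least $\alpha\eta n/2$ $S$-absorbers for every $s$-set~$S$.
Discard the sequences that meet another one or are not absorbers.
Every $S$ retains at least $\alpha\eta n/4\ge2\beta n$ absorbers.

Join the remaining paths one after another into a $t$-rainbow $\ell$-path~$A$, applying Lemma~\ref{lem:connect} to their ends with $U$ the set of unused vertices.
At most $6K^2\alpha n\le\gamma n$ vertices are ever used, so the relevant pairs are $\eps/2$-good by Fact~\ref{fact:good}(i).

Given $T$, partition it into $s$-sets and absorb them one at a time, each with its own absorber.
Each step replaces a subpath by a $t$-rainbow $\ell$-path with the same ends.
So the whole path stays $t$-rainbow and keeps its ends.
\end{proof}

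\section{Almost perfect path-tilings}\label{sec:tiling}

A \emph{fractional matching} in a hypergraph $\mathcal H$ is a function $x:E(\mathcal H)\to[0,1]$ with $\sum_{e\ni v}x(e)\le1$ for every vertex~$v$.
We use Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:Kahn}
For all $p\ge2$ and $\beta>0$, there exists $\eta>0$ with the following property.
If $x$ is a fractional matching in a $p$-graph $\mathcal H$ and $\sum_{e\supseteq\{v,v'\}}x(e)\le\eta$ for all distinct vertices $v,v'$, then $\mathcal H$ has a matching of size at least $(1-\beta)\sum_ex(e)$.
\end{theorem}

We first weight the edges so that the vertex degrees become equal.
This step is not needed when $G$ is complete.

\begin{proposition}\label{prop:weights}
Let $1/n\ll\gamma\ll\eps$.
Let $G$ be $\eps$-good with $n$ vertices, and suppose that any two vertex degrees differ by at most $\gamma n^{k-1}$.
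Then there is $w:E(G)\to[1-\eps/4,1+\eps/4]$ such that $\sum_{e\ni v}w(e)$ does not depend on~$v$.
\end{proposition}

\begin{proof}
Averaging~\eqref{eq:good} gives $d(v)\ge(1/2+\eps)\binom{n-1}{k-1}$ for all~$v$.
So for distinct $v,v'$, the family $N(v,v')$ of $(k-1)$-sets that form an edge with each of $v$ and $v'$ has size at least $\eps\binom n{k-1}$.

Start with $w=1$.
For each unordered pair $\{v,v'\}$ and each $T\in N(v,v')$, move weight
\[
\frac{d(v)-d(v')}{n\,|N(v,v')|}
\]
from $T\cup\{v\}$ to $T\cup\{v'\}$.
The weighted degree of $v$ becomes $d(v)-\sum_{v'}(d(v)-d(v'))/n$, which is the average degree.
Each edge takes part in at most $kn$ moves, so its weight changes by at most $k\gamma n^{k-1}/(\eps\binom n{k-1})\le\eps/4$.
\end{proof}

\begin{lemma}\label{lem:tiling}
Let $\gamma\ll\eps$, $J\ge t$ and $1/n\ll\beta,\gamma,1/J$.
Let $G$ be as in Proposition~\ref{prop:weights}.
Then all but at most $\beta n$ vertices of $G$ can be covered by vertex-disjoint $t$-rainbow $\ell$-paths with $J$ edges each.
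\end{lemma}

\begin{proof}
Let $w$ be given by Proposition~\ref{prop:weights}, and let $\omega$ assign to each arc of $B(G)$ the weight of its edge.
At an ordering of an $\ell$-set~$L$, both the entering and the leaving arcs have total weight $s!\sum_{e\supseteq L}w(e)$.
So $\omega$ is a circulation.
The weighting changes each of $d(L)$ and $d_a(L)$ by at most $\frac\eps4\binom ns$, so $\omega$ is $t$-balanced by~\eqref{eq:good}.
Let $\omega_0,\dots,\omega_t$ be given by Lemma~\ref{lem:stationary}.

Define a random $t$-rainbow walk $e_1\dots e_J$ in $B(G)$ as follows.
Choose $e_1$ with probability proportional to~$\omega$.
For $i\ge2$, let $j=\min\{i,t\}$ and $W=e_{i-j+1}\dots e_{i-1}$, and choose $e_i=f$ with probability $\omega_j(Wf)/\omega_{j-1}(W)$.
By~\eqref{eq:consistent} and induction, any $t$ consecutive arcs have distribution proportional to~$\omega_t$.
Hence each $e_i$ has distribution proportional to~$\omega$.

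Write the corresponding $\ell$-walk as $v_1\dots v_p$, where $p=\ell+Js$.
All orderings of an edge have the same weight and all weighted degrees are equal, so each $v_i$ is uniformly distributed on~$V(G)$.
The first arc takes any given value with probability $O(n^{-k})$.
By~\eqref{eq:spread}, every later arc takes any given value with conditional probability $O(n^{-s})$.
So each vertex sequence has probability $O(n^{-p})$, where the implied constants may now depend on~$J$.
In particular, the walk is a path with probability $1-O(1/n)$, and it contains two given vertices with probability $O(n^{-2})$.

Let $\mathcal H$ be the $p$-graph formed by the vertex sets of the $t$-rainbow $\ell$-paths with $J$ edges.
For $Q\in E(\mathcal H)$, set
\[
x(Q)=\frac np\,\mathbb P\big(\{v_1,\dots,v_p\}=Q\big).
\]
This is a fractional matching of total weight $(1-O(1/n))n/p$, and each pair of vertices receives weight $O(1/n)$.
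Theorem~\ref{thm:Kahn}, applied with $\beta/2$, gives the required paths.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses imply that $G$ is $\eps/2$-good.
After decreasing $\eps$, we may thus assume that $G$ is $\eps$-good and $\eps\le1/(4t)$.
Choose
\[
1/n_0\ll1/J\ll\beta\ll\gamma\ll1/K\ll\eps,
\]
and write $V=V(G)$.
Let $A$ be the path given by Lemma~\ref{lem:absorb}.
By Fact~\ref{fact:good}(i), the pair $(V,V\setminus V(A))$ is $\eps/2$-good.
So Lemma~\ref{lem:sample} gives a set $Y\subseteq V\setminus V(A)$ of size $\lfloor\beta n\rfloor$ such that $(V,Y)$ is $\eps/4$-good.

Let $G'=G-(V(A)\cup Y)$.
We have deleted at most $2\gamma n$ vertices.
So $G'$ is $\eps/2$-good, and its vertex degrees differ by at most $3\gamma n^{k-1}\le4\gamma|V(G')|^{k-1}$.
By Lemma~\ref{lem:tiling}, all but at most $\beta n$ vertices of $G'$ are covered by at most $n/J$ vertex-disjoint $t$-rainbow $\ell$-paths with $J$ edges each.

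Arrange these paths and $A$ cyclically.
Join the last end of each to the first end of the next by Lemma~\ref{lem:connect}, taking $U$ to be the unused part of~$Y$.
In total we use at most $K(n/J+1)\le\eps|Y|/(8s)$ vertices of~$Y$, so the relevant pairs are always $\eps/8$-good.
We obtain a $t$-rainbow $\ell$-cycle containing~$A$.

The set $T$ of vertices missed by this cycle has size at most $2\beta n$.
Both $n$ and the order of the cycle are divisible by~$s$, and hence so is~$|T|$.
Replace $A$ by a $t$-rainbow $\ell$-path on $V(A)\cup T$ with the same ends.
The result is a $t$-rainbow Hamilton $\ell$-cycle.
\end{proof}

\section{Remarks}\label{sec:remarks}

Our results are asymptotic.
For tight cycles, Proposition~\ref{prop:construction} gives colourings with $\mon_{k-1}\le n/k+2$, which suggests the following counterpart of Conjecture~\ref{conj:BE}.

\begin{conjecture}
For every $k\ge3$, there is a constant $C$ such that every edge-coloured $K_n^{(k)}$ with $\mon_{k-1}(K_n^{(k)})\le n/k-C$ contains a properly coloured tight Hamilton cycle.
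\end{conjecture}

Let $t=\lceil k/s\rceil$.
If $s$ divides~$k$, then Theorem~\ref{thm:complete} is asymptotically sharp for all $n$ divisible by~$s$.
Otherwise our construction requires that $t$ does not divide $n/s$.
This is enough to determine the optimal constant in Theorem~\ref{thm:DF}, but a larger constant may work for the remaining values of~$n$.

\begin{question}
Suppose that $s$ does not divide $k$ and that $s\lceil k/s\rceil$ divides~$n$.
Which bound on $\mon_\ell(K_n^{(k)})$ forces a properly coloured Hamilton $\ell$-cycle?
\end{question}

Finally, we have kept $t$ fixed.
It would be interesting to know how fast $t$ may grow with $n$ in Theorem~\ref{thm:complete}, even for graphs.

\end{document}
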